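# The constant in the active subspace error bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The active subspace method approximates a function of $m$ inputs by a function of $n$ linear combinations of them. Its basic estimate bounds the mean squared error by a constant $C_1$ times the sum of the $m-n$ discarded eigenvalues of a gradient matrix. For uniform inputs on $[-1,1]^m$, the known value of $C_1$ is $4m/\pi^2$. We remove the dependence on $m$: one may take $C_1=4(n+1)$ for all independent log-concave inputs on $[-1,1]$. For uniform inputs, we show that the best constant lies between $4(n+1)/\pi^2$ and $4n/\pi^2+O(n^{2/3})$, uniformly in $m$. For arbitrary log-concave inputs, no finite constant need exist. There we prove the estimate for Lipschitz functions with an additional squared logarithm, again independently of $m$, and we show that the squared logarithm is necessary.

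## 1. Introduction & motivation

A simulation with hundreds of uncertain inputs is often too expensive to sample directly, and a surrogate in that many variables is too expensive to fit. Constantine, Dow, and Wang [10] proposed fitting the surrogate on the *active subspace*, which is spanned by the $n$ leading eigenvectors of $\mathbf C=\mathbb E[\nabla f\,\nabla f^T]$. Their main theorem [10, Theorem 3.1] concerns the conditional expectation $F$ of $f$ given the $n$ active variables. It states that

$$
\mathbb E(f-F)^2\le C_1(\lambda_{n+1}+\cdots+\lambda_m), \tag{1.1}
$$

where $\lambda_1\ge\cdots\ge\lambda_m$ are the eigenvalues of $\mathbf C$. All their later error bounds inherit $C_1$. For standard Gaussian inputs, $C_1=1$. For the other standard choice, uniform inputs on a hypercube, the available constant grows with $m$, the very quantity that the method is meant to escape.

The square $[-1,1]^2$ shows the difficulty. Its Poincaré constant is $4/\pi^2$. If the active variable is $x_1-x_2$, then setting it to zero confines the input to a diagonal, whose Poincaré constant is $8/\pi^2$. Thus $C_1$ is governed by the sections of the cube, which can be worse than the cube itself. In $m$ dimensions the main diagonal has constant $4m/\pi^2$, but it takes $m-1$ equations to cut it out. We will see that, to leading order, the worst-case cost of each equation is $4/\pi^2$.

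Existing bounds for the cube use its diameter. The Payne–Weinberger inequality [6, 18] gives $C_1\le4m/\pi^2$. (The value $2\sqrt m/\pi$ quoted in [10] has to be squared; see Section 5.1.) Zahm and coauthors [20, 21] treat Gaussian densities, strongly log-concave densities, and bounded perturbations of these. For uniform densities, their constant is again proportional to the squared diameter. Teixeira Parente, Wallin, and Wohlmuth [19] observed that the conditional Poincaré constants can be unbounded for log-concave inputs. For Lipschitz $f$, they replace the eigenvalue sum by its power $1/(1+\varepsilon)$, with a constant depending on $m$ and $\varepsilon$.

Related questions arise in probability and convex geometry. Barthe and Wolff [5] and Barthe and Milman [4] study product measures conditioned on the sum of the coordinates. Barthe and Klartag [3] treat sections of $\ell_p$ balls for $1\le p\le2$, and they use the main diagonal to show that a log-concave perturbation of the cube can have Poincaré constant of order $m$. The recent proofs of the Kannan–Lovász–Simonovits (KLS) conjecture [1, 7] reduce the Poincaré constant of a section to its covariance, up to a universal factor. They do not bound that covariance.

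This paper makes three contributions. First, we prove (1.1) with $C_1=4(n+1)$ for every product of log-concave densities on $[-1,1]$ (Theorem 3.1). Second, we show that the best constant $C_1(m,n)$ for the uniform density satisfies

$$
\frac{4}{\pi^2}(n+1)\le C_1(m,n)\le\frac4{\pi^2}\,n+c\,n^{2/3},\qquad 1\le n<m, \tag{1.2}
$$

with a universal constant $c$ (Theorems 4.3 and 5.1). Third, for arbitrary log-concave inputs, we replace the loss of a power in [19] by a squared logarithm, which is the correct order (Theorem 3.3 and Section 5.2). Only this third result uses the KLS theorem.

## 2. Active subspaces and their fibers

In this section we reduce (1.1) to an inequality for conditional measures and then estimate those measures. We write $a\lesssim b$ when $a\le cb$ for a universal constant $c$. Standard facts about functional inequalities can be found in [2].

Let $X$ have a log-concave density $\rho$ on $\mathbb R^m$. Let $f$ be locally Lipschitz, with $f$ and $|\nabla f|$ square-integrable. Fix $1\le n<m$ and an orthogonal matrix $W=[W_1\ W_2]$, where $W_1$ has $n$ columns. Set $Y=W_1^TX$ and $F=\mathbb E[f\mid Y]$. The density $\rho_Y$ of $Y$ is log-concave by Prékopa's theorem. For $y$ in the interior of its support, let $\mu_y$ be the law of $X$ given $Y=y$. This is a log-concave measure on the *fiber* $\{x:W_1^Tx=y\}$.

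For a probability measure $\nu$ on an affine subspace, $C_P(\nu)$ and $C_{LS}(\nu)$ are the best constants in

$$
\operatorname{Var}_\nu g\le C_P(\nu)\int|\nabla g|^2d\nu,\qquad
\operatorname{Ent}_\nu(g^2)\le2C_{LS}(\nu)\int|\nabla g|^2d\nu,
$$

where gradients are taken within the subspace. We have $C_P\le C_{LS}$. Applying the first inequality on each fiber gives

$$
\mathbb E(f-F)^2\le\mathbb E\big[C_P(\mu_Y)\,|W_2^T\nabla f|^2\big]. \tag{2.1}
$$

When the columns of $W$ are the ordered eigenvectors of $\mathbf C$,

$$
\mathbb E|W_2^T\nabla f|^2=\lambda_{n+1}+\cdots+\lambda_m=:T.
$$

The three lemmas below hold for every orthogonal $W$. The first compares a fiber with the whole space at a cost that depends on $n$ rather than $m$. Its dilation argument is in the spirit of Fradelizi [12].

**Lemma 2.1.** *Let $a=\mathbb EX$ and $H=\mathbb E\log\rho_Y(Y)$. For $\xi\in\mathbb R^m$ and $0<\epsilon<1$,*

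$$
\log\int e^{\xi^T(x-a)}d\mu_y\le\frac1\epsilon\Big(\log\mathbb Ee^{\xi^T(X-a)}+n\log\frac1{1-\epsilon}\Big)+H-\log\rho_Y(y).
$$

*Moreover, $H\le\log\rho_Y(\mathbb EY)$.*

*Proof.* The last claim is Jensen's inequality. For the first, assume that the right side is finite and put $q(u)=\rho_Y(u)\int e^{\xi^T(x-a)}d\mu_u$. This is a marginal of a log-concave function, so it is log-concave. Hence

$$
\mathbb Ee^{\xi^T(X-a)}=\int q=(1-\epsilon)^n\int q(\epsilon y+(1-\epsilon)u)\,du\ge(1-\epsilon)^nq(y)^\epsilon\int q^{1-\epsilon}.
$$

Jensen's inequality on each fiber gives $\mathbb E\log(q/\rho_Y)(Y)\ge\mathbb E\,\xi^T(X-a)=0$. A second application gives

$$
\int q^{1-\epsilon}=\mathbb E\big[(q/\rho_Y)^{1-\epsilon}(Y)\,\rho_Y(Y)^{-\epsilon}\big]\ge e^{-\epsilon H}.
$$

Combine the two displays and solve for $q(y)/\rho_Y(y)$. ∎

Let $\mathcal P$ be the class of densities $\rho_1(x_1)\cdots\rho_m(x_m)$ in which each factor is log-concave and supported in $[-1,1]$. It contains uniform, triangular, and truncated normal inputs. Up to normalization, it is closed under multiplication by $\exp(\xi^Tx-t|x|^2/2)$ for $t\ge0$.

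**Lemma 2.2.** *If $\rho\in\mathcal P$, then $\operatorname{Cov}(\mu_y)\preceq\frac43(n+1)I$ for every $y$.*

*Proof.* A log-concave density $p$ on $[-1,1]$ has variance at most $1/3$. To see this, take the density $p_\gamma\propto e^{\gamma r}$ on $[-1,1]$ with the same mean. The set $\{p>p_\gamma\}$ is an interval, with endpoints $r_1,r_2$ say, so $\int(r-r_1)(r-r_2)(p-p_\gamma)\,dr\le0$. The variance of $p$ is therefore at most that of $p_\gamma$, which is $\gamma^{-2}-\sinh^{-2}\gamma\le1/3$. The Hessian of a logarithmic Laplace transform is the covariance of an exponential tilt. Consequently

$$
\log\mathbb Ee^{\xi^T(X-a)}\le|\xi|^2/6\qquad\text{for every density in }\mathcal P.
$$

Multiplying $\rho$ by $\exp(\eta^TW_1^Tx)$ changes neither $\mu_y$ nor membership in $\mathcal P$. Since $y$ is interior to the support of $Y$, the function $\eta\mapsto\mathbb Ee^{\eta^T(Y-y)}$ attains its minimum. After tilting by the minimizer, we may assume that $\mathbb EY=y$. Lemma 2.1 with $\epsilon=2/3$ now gives

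$$
\log\int e^{\xi^T(x-a)}d\mu_y\le\frac{|\xi|^2}4+\frac{3n}2\log3.
$$

Fix a unit vector $\theta$, and let $v$ be the variance of $\theta^Tx$ under $\mu_y$. Let $D$ be the difference of two independent copies of this variable. Then $\mathbb Ee^{rD}\le27^ne^{r^2/2}$ for all $r$. Since $D$ is symmetric and unimodal, it has the law of $UR$, where $U$ is uniform on $[-1,1]$ and $R\ge0$ is independent of $U$. Here $\mathbb ER^2=6v$. The function $\sinh(rR)/(rR)$ is convex in $R^2$, so

$$
\frac{\sinh(r\sqrt{6v})}{r\sqrt{6v}}\le27^ne^{r^2/2}.
$$

Suppose that $6v\ge B:=8(n+1)$. Taking $r=\sqrt B$ and using $\sinh B\ge e^B/3$, we obtain $e^{4(n+1)}\le24(n+1)27^n$. This is false, because $e^{4(n+1)}>54^{n+1}\ge54(n+1)27^n$. ∎

We pass from covariances to all functions by Eldan's stochastic localization [11]. The argument is that of Chen and Eldan [9], and we include it to keep track of the constant.

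**Lemma 2.3.** *If $\rho\in\mathcal P$, then $C_P(\mu_y)\le C_{LS}(\mu_y)\le4(n+1)$ for every $y$.*

*Proof.* Put $\kappa=\frac43(n+1)$. Stochastic localization is the measure-valued martingale

$$
d\nu_t(x)=(x-a_t)^TdB_t\,\nu_t(x),\qquad\nu_0=\mu_y,
$$

where $a_t$ is the mean of $\nu_t$ and $B_t$ is a Brownian motion. It has the form $\nu_t\propto\exp(\xi_t^Tx-t|x|^2/2)\,\mu_y$. By Lemma 2.2, every exponential tilt of $\nu_t$ has covariance at most $\kappa I$. Thus $\log\int e^{\xi^T(x-a_t)}d\nu_t\le\kappa|\xi|^2/2$.

Let $g$ be smooth and positive, let $M_t=\int g^2d\nu_t$, and let $b_t$ be the mean of $g^2\nu_t/M_t$. The variational formula for entropy gives

$$
M_t|b_t-a_t|^2\le2\kappa\operatorname{Ent}_{\nu_t}(g^2).
$$

Since $dM_t=M_t(b_t-a_t)^TdB_t$, Itô's formula gives

$$
\frac d{dt}\mathbb E\operatorname{Ent}_{\nu_t}(g^2)=-\tfrac12\mathbb E\big[M_t|b_t-a_t|^2\big]\ge-\kappa\,\mathbb E\operatorname{Ent}_{\nu_t}(g^2).
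$$

The Bakry–Émery criterion gives $C_{LS}(\nu_t)\le1/t$. Taking $t=1/\kappa$ and using $\mathbb E\nu_t=\mu_y$, we conclude that $C_{LS}(\mu_y)\le e\kappa<4(n+1)$. ∎

## 3. Approximation in the active subspace

We now take $W$ to be the matrix of ordered eigenvectors of $\mathbf C$ and turn the fiber estimates into error bounds.

### 3.1. Conditional expectation

**Theorem 3.1.** *If $\rho\in\mathcal P$, then*

$$
\mathbb E(f-F)^2\le4(n+1)(\lambda_{n+1}+\cdots+\lambda_m).
$$

*Proof.* Insert Lemma 2.3 into (2.1). ∎

### 3.2. Monte Carlo approximation and perturbed directions

In practice $W$ is replaced by an estimated orthogonal matrix $\tilde W=[\tilde W_1\ \tilde W_2]$. The conditional expectation is replaced by the average $\hat F$ of $f$ over $N$ independent samples from the fiber of $\tilde W_1$ through $X$.

**Corollary 3.2.** *If $\rho\in\mathcal P$ and $\|W_1^T\tilde W_2\|\le\varepsilon$, then*

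$$
\mathbb E(f-\hat F)^2\le4(n+1)\Big(1+\frac1N\Big)\big(\varepsilon^2(\lambda_1+\cdots+\lambda_n)+\lambda_{n+1}+\cdots+\lambda_m\big).
$$

*Proof.* Given $\tilde W_1^TX$, the variables $f(X)$ and $\hat F$ are independent and have the same mean. The left side therefore equals $(1+1/N)\,\mathbb E\operatorname{Var}(f\mid\tilde W_1^TX)$. Apply (2.1) and Lemma 2.3 to $\tilde W$, and note that $\mathbb E|\tilde W_2^T\nabla f|^2=\sum_i\lambda_i|\tilde W_2^Tw_i|^2$, where $w_i$ are the columns of $W$. ∎

### 3.3. General log-concave inputs

Here we use the KLS theorem: every log-concave probability measure $\nu$ satisfies $C_P(\nu)\lesssim\|\operatorname{Cov}(\nu)\|$. See Bizeul, Klartag, and Lehec [7, Theorem 1.1], who build on work of Song and Zhang, and also [1].

**Theorem 3.3.** *Let $\rho$ be log-concave with $\operatorname{Cov}(X)\preceq\sigma^2I$. If $|\nabla f|\le L$ and $T=\lambda_{n+1}+\cdots+\lambda_m>0$, then*

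$$
\mathbb E(f-F)^2\lesssim\sigma^2\,T\Big(n+\log\frac{L^2}T\Big)^2.
$$

*Proof.* Put $r(y)=(H-\log\rho_Y(y))_+$. For a unit vector $\theta$, the variable $S=\theta^T(X-a)/\sigma$ is centered and log-concave with variance at most one. Hence $\mathbb Ee^{c_0|S|}\le2$ for a universal $c_0>0$. Lemma 2.1 with $\epsilon=1/2$ gives

$$
\mathbb E[\cosh(c_0S)\mid Y=y]\le4^{n+1}e^{r(y)}.
$$

Since $u\mapsto\cosh\sqrt u$ is convex, $\mathbb E[S^2\mid Y=y]\lesssim(n+r(y))^2$. The KLS theorem then gives

$$
C_P(\mu_y)\lesssim\sigma^2(n+r(y))^2. \tag{3.1}
$$

Next let $\bar y=\mathbb EY$. By log-concavity,

$$
1=2^{-n}\int\rho_Y\Big(\frac{\bar y+u}2\Big)du\ge2^{-n}\rho_Y(\bar y)^{1/2}\int\rho_Y^{1/2}.
$$

As $H\le\log\rho_Y(\bar y)$, it follows that $\mathbb Ee^{r(Y)/2}\le1+2^n$. The weight $J=|W_2^T\nabla f|^2/T$ has mean one and is at most $L^2/T$. Jensen's inequality with this weight gives

$$
\cosh\Big(\tfrac12\sqrt{\mathbb E[J\,r(Y)^2]}\Big)\le\mathbb E\big[Je^{r(Y)/2}\big]\le2^{n+1}L^2/T.
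$$

Thus $\mathbb E[J\,r(Y)^2]\lesssim(n+\log(L^2/T))^2$. Combine this with (2.1) and (3.1). ∎

## 4. The leading constant for the uniform density

Throughout this section, $\rho$ is uniform on $[-1,1]^m$. A fiber measure $\mu=\mu_y$ is then uniform on a convex polytope $K$ of dimension $d=m-n$. We write $\|\cdot\|$ for the norm of $L^2(\mu)$, and $|\cdot|_1$ and $|\cdot|_\infty$ for the $\ell_1$ and $\ell_\infty$ norms on $\mathbb R^m$.

Let $\omega=1/C_P(\mu)$ be the first nonzero Neumann eigenvalue of $K$. Let $\varphi$ be an eigenfunction with mean zero and $\|\varphi\|=1$. Regard its gradient $V=(V_1,\dots,V_m)$ as a vector in $\mathbb R^m$ parallel to $K$. Since $K$ is convex, $\varphi\in H^2(K)$ and $\|\nabla^2\varphi\|\le\|\Delta\varphi\|$, with the Hilbert–Schmidt norm on matrices [13, §§3.1–3.2]. Hence

$$
\|V\|^2=\omega,\qquad\sum_i\|\nabla V_i\|^2\le\omega^2. \tag{4.1}
$$

The Neumann condition says that $V_i$ has zero trace on any facet of $K$ contained in $\{x_i=\pm1\}$.

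When $\omega$ is small, (4.1) says that $V$ varies slowly. So $V_i$ must be small wherever a facet $\{x_i=\pm1\}$ is nearby. We will show that, in an averaged sense, this applies to all but about $n$ coordinates. The meaning of "nearby" is supplied by the probability measures

$$
\nu_w\propto\exp(-t|x-w|^2/2)\,\mu,\qquad w\in\mathbb R^m,\quad t>0.
$$

They satisfy $C_P(\nu_w)\le1/t$.

### 4.1. A trace inequality

**Lemma 4.1.** *Let $\nu=\nu_w$. Suppose that $x_i$ is not constant on $K$, and let $p$ and $a$ be its density and mean under $\nu$. Set $\alpha=(1-a)p(1)$. If $K\cap\{x_i=1\}$ is a facet on which $g\in H^1(K)$ has zero trace, then*

$$
\alpha\Big|\int g\,d\nu\Big|\lesssim t^{-1/2}\|\nabla g\|_{L^2(\nu)}.
$$

*Proof.* Write $\bar g=\int g\,d\nu$, $h(r)=\mathbb E_\nu[g\mid x_i=r]$, and $G=t^{-1/2}\|\nabla g\|_{L^2(\nu)}$. By density and continuity of the trace, it suffices to prove $\alpha|\bar g-h(1)|\lesssim G$ for smooth $g$. Put $M=\max p$ and $q=p(1)/M\in(0,1]$.

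Since $p$ is log-concave, $\nu(x_i\le a)\ge1/e$ and $\nu(p(x_i)<M/10)\le1/10$ [16, §5]. Also $\operatorname{Var}_\nu h(x_i)\le\operatorname{Var}_\nu g\le G^2$. By Chebyshev's inequality, we can therefore choose $r_0$ with

$$
r_0\le a,\qquad p(r_0)\ge M/10,\qquad|h(r_0)-\bar g|\le4G. \tag{4.2}
$$

Let $(X_0,X_1)$ be the optimal coupling, for quadratic cost, of the conditional laws of $\nu$ on the parallel slices $x_i=r_0$ and $x_i=1$. The point $X_\tau=(1-\tau)X_0+\tau X_1$ lies in the slice $x_i=r_\tau:=(1-\tau)r_0+\tau$. Let $\sigma_\tau$ be its density on that slice. Let $\varrho$ be the density of $\nu$, normalized so that its integral over the slice $x_i=r$ is $p(r)$. McCann's interpolation inequality [17] states that $\sigma_\tau(X_\tau)\le\sigma_0(X_0)^{1-\tau}\sigma_1(X_1)^\tau$ almost surely. (For $d=1$ the slices are points and this is trivial.) Since $\varrho$ is Gaussian on $K$, we obtain

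$$
\sigma_\tau(X_\tau)\le\frac{\varrho(X_\tau)}{p(r_0)^{1-\tau}p(1)^\tau}\exp\Big(-\frac t2\tau(1-\tau)|X_1-X_0|^2\Big). \tag{4.3}
$$

The relative entropy of $\sigma_{1/2}$ with respect to $\varrho/p(r_{1/2})$ is nonnegative. So (4.3) gives

$$
\mathbb E|X_1-X_0|^2\le\frac8t\log\frac{p(r_{1/2})}{\sqrt{p(r_0)p(1)}}\le\frac4t\log\frac{10}q.
$$

It also gives $\sigma_\tau\le10\varrho/p(1)$. Integrating $\nabla g$ along the segments and changing variables from $\tau$ to $r_\tau$, we find

$$
|h(1)-h(r_0)|^2\le\mathbb E|X_1-X_0|^2\int_0^1\mathbb E|\nabla g(X_\tau)|^2d\tau\le\frac{40}\alpha\log\Big(\frac{10}q\Big)G^2. \tag{4.4}
$$

Finally, by log-concavity of $p$,

$$
1\ge\int_{r_0}^1p\ge\frac\alpha{10}\int_0^1q^{-(1-\tau)}d\tau\ge\frac\alpha{10}\Big(1+\frac12\log\frac1q\Big).
$$

Thus $\alpha\log(10/q)\lesssim1$, and in particular $\alpha\lesssim1$. The claim follows from (4.2) and (4.4). ∎

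### 4.2. The gradient is nearly sparse

The count (4.5) below is a weighted relative of the subspace concentration inequality for cone volumes of Henk and Linke [14].

**Lemma 4.2.** *For every $t>0$ there is a decomposition $V=V'+V''$ with*

$$
|V'|_1\le\sqrt n\,|V|\ \text{ pointwise},\qquad\|V''\|\lesssim t^{-1/2}\omega+t\sqrt\omega.
$$

*Proof.* Fix $w$. Let $a_i$, $v_i$, and $p_i$ be the mean, variance, and density of $x_i$ under $\nu_w$. Define

$$
\alpha_i=(1-a_i)p_i(1)+(1+a_i)p_i(-1),\qquad\beta_i=1-\alpha_i-tv_i.
$$

If $x_i$ is constant on $K$, set $\alpha_i=0$; in that case $v_i=0$ and $V_i=0$. We claim that

$$
0\le\beta_i\le1,\qquad\sum_i\beta_i\le n. \tag{4.5}
$$

By Prékopa's theorem, $p_i(r)=\exp(-t(r-w_i)^2/2-\psi(r))$ on its support, with $\psi$ convex. Integrate the derivative of $(r-a_i)p_i(r)$ over that support. This gives

$$
1\ge\alpha_i+tv_i+\int(r-a_i)\psi'(r)p_i(r)\,dr\ge\alpha_i+tv_i,
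$$

where the last step holds because $\psi'$ is nondecreasing. Hence $0\le\beta_i\le1$.

Next apply the divergence theorem on $K$ to the field $x-a$ multiplied by the density of $\nu_w$, where $a=(a_i)$. The interior integral is $d-t\sum_iv_i$. Every facet lies in some hyperplane $\{x_i=\pm1\}$ with $x_i$ nonconstant on $K$, and the flux through it is $(1\mp a_i)p_i(\pm1)$. A facet may arise from several indices, so

$$
d-t\sum_iv_i\le\sum_i\alpha_i.
$$

Since $m-d=n$, this proves (4.5).

Now let $X$ have law $\mu$, and let $w=X+t^{-1/2}Z$ with $Z$ an independent standard Gaussian vector. The law of $X$ given $w$ is $\nu_w$. Define

$$
V_i'(x)=\mathbb E[\beta_i(w)\mid X=x]\,V_i(x),\qquad V''=V-V'.
$$

The multipliers lie in $[0,1]$ and sum to at most $n$. The Cauchy–Schwarz inequality therefore gives $|V'|_1\le\sqrt n\,|V|$.

By Lemma 4.1, applied at $x_i=1$ and symmetrically at $x_i=-1$, and by $\alpha_i\le1$,

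$$
\alpha_i^2\int V_i^2d\nu_w\le\alpha_i^2\Big(\int V_i\,d\nu_w\Big)^2+\operatorname{Var}_{\nu_w}V_i\lesssim\frac1t\int|\nabla V_i|^2d\nu_w.
$$

Using Jensen's inequality, $v_i\le1$, and (4.1), we conclude that

$$
\|V''\|^2\le\mathbb E\sum_i(\alpha_i(w)+t)^2V_i(X)^2\lesssim\frac{\omega^2}t+t^2\omega.\qquad∎
$$

### 4.3. Reduction to segments

We use Klartag's needle decomposition [15, Theorems 1.2 and 1.5] in the following form. Suppose that $d\ge2$ and $\int\varphi\,d\mu=0$. Then there are a 1-Lipschitz function $u$, a partition of the relative interior of $K$, and a disintegration of $\mu$ into probability measures $\mu_I$ on the parts $I$, such that for almost every $I$:

- $I$ is a point or a segment, and $\mu_I$ is log-concave;
- $\int\varphi\,d\mu_I=0$;
- $u$ is an arclength coordinate on $I$.

We also use two bounds for a log-concave measure on a segment of length $\ell$. Its Poincaré constant is at most $\ell^2/\pi^2$ [6, 18], and it is at most twelve times the variance [8].

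**Theorem 4.3.** *There is a universal constant $c$ such that every fiber of the uniform density satisfies*

$$
C_P(\mu_y)\le\frac4{\pi^2}\,n+c\,n^{2/3}.
$$

*Consequently, (1.1) and Corollary 3.2 hold for the uniform density with this constant in place of $C_1$ and $4(n+1)$, respectively.*

*Proof.* If $d=1$, the fiber has length at most $2\sqrt{n+1}$ and the claim follows. So assume that $d\ge2$. We may also assume that $\omega\le\pi^2/(4n)$, since otherwise there is nothing to prove.

Take the needle decomposition for $\varphi$, normalized by $\int u\,d\mu=0$. Write $\|\cdot\|_I$ for the norm of $L^2(\mu_I)$, and put $U_I=\|u\|_I^2$. Consider a segment $I$ with unit direction $\theta$ and length $\ell$. Because $I$ lies in the cube, $\ell|\theta|_\infty\le2$. With $V'$ and $V''$ from Lemma 4.2, this gives

$$
\ell\,|\theta^TV'|\le2|V'|_1\le2\sqrt n\,|V|.
$$

Apply the Poincaré inequality on $I$, and use one of the two one-dimensional bounds for each part of $V$:

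$$
\|\varphi\|_I\le C_P(\mu_I)^{1/2}\big(\|\theta^TV'\|_I+\|\theta^TV''\|_I\big)\le\frac2\pi\sqrt n\,\|V\|_I+\sqrt{12U_I}\,\|V''\|_I.
$$

On parts that are points, $\varphi=0$ and the resulting bound is trivial. Multiply by $\|\varphi\|_I$, integrate over the partition, and apply the Cauchy–Schwarz inequality. Writing $U$ for the function equal to $U_I$ on $I$, we get

$$
1\le\frac2\pi\sqrt{n\omega}+\Big(12\int U\varphi^2d\mu\Big)^{1/2}\|V''\|. \tag{4.6}
$$

It remains to bound the integral. By Lemma 2.3, $C_{LS}(\mu)\le\kappa:=4(n+1)$. Herbst's argument gives $\int e^{ru}d\mu\le e^{\kappa r^2/2}$ for all $r$. Integrating this against a Gaussian density in $r$ gives $\int e^{u^2/(4\kappa)}d\mu\le\sqrt2$. By Jensen's inequality on each part, also $\int e^{U/(4\kappa)}d\mu\le\sqrt2$. The variational formula for entropy now yields

$$
\int U\varphi^2d\mu\le4\kappa\big(\operatorname{Ent}_\mu(\varphi^2)+\log\sqrt2\big)\le4\kappa(2\kappa\omega+1)\lesssim n.
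$$

Substituting this and Lemma 4.2 into (4.6), we obtain

$$
1\le\sqrt{n\omega}\,\Big(\frac2\pi+c'\big(\sqrt{\omega/t}+t\big)\Big)
$$

with a universal $c'$. Choose $t=n^{-1/3}$, so that $\sqrt{\omega/t}\le\frac\pi2n^{-1/3}$. Then $1/\omega\le n\,(2/\pi+c''n^{-1/3})^2$ with a universal $c''$, which proves the bound on $C_P(\mu_y)$. The error estimates follow from (2.1) as before. ∎

## 5. Examples

A bad fiber does not by itself show that an error bound is sharp, because the subspace must also be the active subspace of the test function. The two examples in this section meet that requirement.

### 5.1. The uniform density

**Theorem 5.1.** *For $1\le n<m$, the best constant in (1.1) for the uniform density satisfies $C_1(m,n)\ge4(n+1)/\pi^2$.*

*Proof.* Put $k=n+1$ and $s=(x_1+\cdots+x_k)/k$. Let $\bar x=(x_1-s,\dots,x_k-s,0,\dots,0)$. This is the orthogonal projection of $x$ onto an $n$-dimensional subspace $\mathcal A$. Choose a smooth function $\chi$ that equals one near zero and is supported in $[-1,1]$, and set

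$$
f(x)=M|\bar x|^2+\chi(|\bar x|/\delta)\sin(\pi s/2).
$$

The matrix $\mathbf C$ vanishes on the last $m-k$ coordinates and commutes with permutations of the first $k$. It therefore acts as a scalar on $\mathcal A$, and it has $(1,\dots,1,0,\dots,0)$ as an eigenvector. The scalar tends to infinity with $M$, while the other eigenvalue does not depend on $M$. So for fixed $\delta$ and large $M$, the active subspace is $\mathcal A$. Abbreviating $\chi=\chi(|\bar x|/\delta)$, we then have

$$
T=\frac{\pi^2}{4k}\,\mathbb E\big[\chi^2\cos^2(\pi s/2)\big],\qquad
\mathbb E(f-F)^2=\mathbb E\big[\chi^2\operatorname{Var}(\sin(\pi s/2)\mid\bar x)\big].
$$

Given $\bar x$ with $|\bar x|\le\delta$, the variable $s$ is uniform on an interval whose endpoints are within $\delta$ of $\pm1$. As $\delta\to0$, the conditional mean of $\cos^2(\pi s/2)$ and the conditional variance of $\sin(\pi s/2)$ both tend uniformly to $1/2$. Hence $\mathbb E(f-F)^2/T\to4k/\pi^2$. ∎

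Together with Theorem 4.3, this proves (1.2). It also shows that (1.1) fails with $C_1=2\sqrt m/\pi$ whenever $n+1>\pi\sqrt m/2$.

### 5.2. Exponential inputs

We use the geometry of [19, §4.3]. Let $x_1$ and $x_2$ be independent standard exponential variables, and set $y=(x_1+x_2)/\sqrt2$ and $z=(x_1-x_2)/\sqrt2$. Then $y$ has density $2ye^{-\sqrt2y}$, and given $y$, the variable $z$ is uniform on $[-y,y]$. For $R\ge2$, put

$$
f=y+\frac{|z|}R\,\chi(y-R),\qquad\chi(u)=(1-|u|)_+.
$$

We have $|\nabla f|\le3$ on the support of the density. Since $f$ is even in $z$, the matrix $\mathbf C$ is diagonal in these coordinates. As $R\to\infty$, its $y$ entry tends to one. Its $z$ entry is $T=R^{-2}\,\mathbb E\chi(y-R)^2$, which satisfies $\log(1/T)\sim\sqrt2R$. Thus $y$ is the active variable for large $R$, and

$$
\mathbb E(f-F)^2=\frac{\mathbb E[y^2\chi(y-R)^2]}{12R^2}\sim\frac{R^2T}{12}\sim\frac1{24}\,T\log^2\frac1T.
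$$

The squared logarithm in Theorem 3.3 is therefore necessary, already for $m=2$ and $n=1$.

## 6. Summary & conclusions

For independent log-concave inputs on a hypercube, the constant in the active subspace error bound is controlled by the number of variables kept, however many are discarded. The explicit value $4(n+1)$ is valid throughout this class, and for the uniform density it is within a factor $\pi^2$ of the best constant for all $m$ and $n$. For the uniform density, the best constant is $(4/\pi^2+o(1))\,n$ as $n\to\infty$, uniformly in $m$. For general log-concave inputs and Lipschitz functions, the worst-case error has order $T\log^2(1/T)$ as $T\to0$.

Two questions remain open. We conjecture that $C_1(m,n)=4(n+1)/\pi^2$ exactly. This holds for $n=m-1$, by Theorem 5.1 and the diameter bound, but for smaller $n$ we have proved it only up to the error term in (1.2). We also do not know the optimal dependence on $n$ in Theorem 3.3.
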